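\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\disc}{disc}
\newcommand{\monic}{\mathrm{monic}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title[Galois groups of reciprocal polynomials]{Galois groups of reciprocal polynomials:\\ two main terms in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the reciprocal polynomials of degree $2n$ and height at most $H$ whose Galois group is smaller than $S_2\wr S_n$. If $N\ge2$ is the number of free coefficients, monic or not, the count is $AH^{N-1}\log H+BH^{N-1}+O(H^{N-3/2+\eps})$. This sharpens theorems of Anderson--Bertelli--O'Dorney and of O'Dorney. It includes the open case of monic quartics, where we show that $\asymp H^{1/2}$ polynomials have group $C_4$. These exponents use a consequence of the uniform Bombieri--Lang theorem due to Ben-Porath. By classical methods alone we obtain the same two terms with a smaller power saving, in the nonmonic case for all $n$ and in the monic case for $2\le n\le4$.
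\end{abstract}

\maketitle

\section{Introduction}

Among the monic integer polynomials of degree $n\ge3$ and height at most $H$, those whose Galois group is not $S_n$ number $\asymp H^{n-1}$. This was conjectured by van der Waerden in 1936 and proved by Bhargava \cite{Bh}. The stronger statement that the irreducible ones are negligible is due to Chow and Dietmann \cite{CD} for $n\le4$. It has very recently been established in all degrees through work of Anderson et al., Entin, and Ben-Porath; see \cite[\S1.1]{BP} for the history.

We consider the corresponding problem for \emph{reciprocal} polynomials, those of degree $2n$ with $f(x)=x^{2n}f(1/x)$. Their generic Galois group is $S_2\wr S_n$. Let $\E_n(H)$ count the separable reciprocal $f\in\ZZ[x]$ of degree $2n$, with coefficients in $[-H,H]$, whose group $G_f$ is smaller than this. Let $\E_n^\monic(H)$ count the monic ones.

Answering a question of Davis, Duke and Sun \cite{DDS}, Anderson, Bertelli and O'Dorney \cite{ABO} proved that $\E_n^\monic(H)\asymp H^{n-1}\log H$ for $n\ge3$ and $\E_n(H)\asymp H^n\log H$ for $n\ge1$. They left the monic case $n=2$ open. For $n\ge4$, O'Dorney \cite{OD}, continuing \cite{AO}, found the leading term with an error smaller by a factor $\log H$. He uses a Euclidean height and also treats twisted reciprocal polynomials. We obtain the next term, with a power saving, in every degree.

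\begin{theorem}\label{thm:monic}
For each $n\ge2$ there are constants $A_n^\monic>0$ and $B_n^\monic$ such that
\[
\E_n^\monic(H)=A_n^\monic H^{n-1}\log H+B_n^\monic H^{n-1}+O(H^{n-3/2+\eps}).
\]
\end{theorem}

\begin{theorem}\label{thm:nonmonic}
For each $n\ge1$ there are constants $A_n>0$ and $B_n$ such that
\[
\E_n(H)=A_nH^{n}\log H+B_nH^{n}+O(H^{n-1/2+\eps}).
\]
\end{theorem}

Throughout, $\eps>0$ is arbitrary and may change from line to line, and implied constants may depend on $n$ and $\eps$. Let $t_+^{-1/2}$ mean $t^{-1/2}$ for $t>0$ and $0$ otherwise, and put
\[
\kappa_N=\frac3{\pi^2}\int_{[-1,1]^N}\bigl((c_0+2c_2+2c_4+\cdots)^2-4(c_1+c_3+\cdots)^2\bigr)_+^{-1/2}\,dc_0\cdots dc_{N-1}.
\]
Then $A_n^\monic=\kappa_n$ and $A_n=\kappa_{n+1}$ for $n\ne2$, while
\[
A_2^\monic=\frac3\pi+2,\qquad A_2=\kappa_3+\frac6{\pi^2}\int_{[-1,1]^3}(c_1^2-4c_0c_2+8c_2^2)_+^{-1/2}\,dc .
\]

The proofs show where the main terms come from:
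\begin{itemize}
\item Only two families contribute: the $f$ with square discriminant, and the $f$ with a proper reciprocal quadratic factor.
\item For $n\ge3$ the second family affects only the second term. For quartics it affects the leading term.
\item The index-$2$ subgroup called $G_2$ in \cite{ABO} falls into the error term. The bounds for it in \cite{ABO,OD} are as large as our second main term.
\end{itemize}

For $n=2$ the group $G_2$ is $C_4$, and it was the obstacle in the monic case. In \cite[Remark 1.6]{ABO} the number of such polynomials is placed between constant multiples of $H^{1/2}$ and $H^{3/2+\eps}$, with numerical evidence for the exponent $1/2$. We confirm that exponent.

\begin{theorem}\label{thm:C4}
The number of polynomials $x^4+ax^3+bx^2+ax+1$ with $a,b\in\ZZ\cap[-H,H]$ and Galois group $C_4$ is $\asymp H^{1/2}$.
\end{theorem}

These three theorems use one deep recent input, Proposition \ref{prop:BP} below. Ben-Porath \cite{BP} deduces it from the uniform Bombieri--Lang theorem of Alp\"oge et al. According to \cite[Remark 2.17]{BP}, that theorem at present has a proof in Lean but no conventional one. We therefore also prove a version independent of it. Let $I_n(H)$ be the number of monic irreducible integer polynomials of degree $n$ and height at most $H$ whose group is not $S_n$.

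\begin{theorem}\label{thm:classical}
Without Proposition \ref{prop:BP}, there is $\delta=\delta(n)>0$ such that Theorem \ref{thm:nonmonic} holds with error $O(H^{n-\delta})$, and Theorem \ref{thm:monic} holds with error $O(H^{n-1-\delta})$ for $2\le n\le4$. For $n\ge5$, Theorem \ref{thm:monic} holds with error $O\bigl(H^{n-1-\delta}+I_n(O(H))\bigr)$, which is $O(H^{n-1})$ by \cite{Bh}.
\end{theorem}

In Section \ref{sec:prelim} we divide the polynomials into five classes. Sections \ref{sec:G1} and \ref{sec:red} evaluate the two classes that give the main terms. In Section \ref{sec:G2} we bound the $G_2$-polynomials, together with those coming from primitive subgroups of $S_n$. There we borrow from \cite{BP} the device of adjoining auxiliary variables before slicing. Our task is to produce slices of general type down to $n=2$ and to control the exceptional set. Section \ref{sec:G3} treats the last class, and the appendix proves Theorem \ref{thm:classical}.

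\section{Reciprocal polynomials}\label{sec:prelim}

Write
\[
x^{-n}f(x)=c_0+\sum_{j=1}^nc_j(x^j+x^{-j})=g(x+1/x).
\]
The $c_j$ and the coefficients of $g$ are related by a unimodular substitution. We count the $g$ of degree $n$ with $\|g\|:=\max|c_j|\le H$. In bounded degree, $\|g_1g_2\|\asymp\|g_1\|\|g_2\|$. We treat both settings at once by letting $N$ be the number of free coefficients: $N=n+1$ in the nonmonic case and $N=n$ in the monic case. A set of $g$ is \emph{negligible} if it has $O(H^{N-3/2+\eps})$ elements with $\|g\|\le H$. Put
\[
u=g(2),\qquad v=g(-2),\qquad\Delta=\disc g,
\]
where $\Delta$ is the discriminant of $g$ as a binary form of degree $n$. Then $\disc f=uv\Delta^2$ \cite[Lemma 2.1]{ABO}.

By \cite[Theorem 3.4 and Lemma 3.8]{ABO}, the maximal subgroups of $S_2\wr S_n$ that surject onto $S_n$ are, up to conjugacy, two groups $G_1,G_2$ of index $2$ (equal if $n=1$) and, for odd $n\ge3$, the group $G_3=S_2\times S_n$. If the Galois group $G_g$ of $g$ is $S_n$, then $G_f\subseteq G_1$ exactly when $uv$ is a square, and $G_f\subseteq G_2$ exactly when $uv\Delta$ is a square. So a separable $f$ has $G_f\neq S_2\wr S_n$ if and only if one of the following holds:
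\begin{enumerate}
\item[(a)] $uv$ is a square;
\item[(b)] $g$ is reducible over $\QQ$;
\item[(c)] $n\ge2$, $g$ is irreducible, and either $uv\Delta$ is a square or $G_g$ is a proper primitive subgroup of $S_n$;
\item[(d)] $G_g$ is transitive and imprimitive;
\item[(e)] $n\ge3$ is odd, $G_g=S_n$, and $G_f$ is conjugate into $G_3$.
\end{enumerate}
We call the $g$ in class (c) \emph{special}.

\begin{lemma}\label{lem:imprim}
Class \textup{(d)} is negligible.
\end{lemma}

\begin{proof}
In the monic case its size is $O(H^2\log^2H)$ for $n=4$ \cite{CD}, and $O(H^{n/2+1+\eps})$ for $n\ge6$ \cite[Theorem 1.6]{BBM}.

In the nonmonic case we may assume that $g$ has content $1$, and sum over contents afterwards. A root of $g$ has degree $d$ over a subfield of degree $e$, where $de=n$ and $d,e\ge2$. Its minimal polynomial over that subfield is a point of $\PP^d$ of degree $e$ and absolute height $O(H^{1/e})$, and it determines $\pm g$. By Schmidt \cite{Sch}, there are $O(H^{d+e})$ such points, and $O(H^3\log H)$ when $d=e=2$. In all other cases $d+e\le n-1$.
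\end{proof}

We shall often use two counting facts.
\begin{itemize}
\item[(S)] For squarefree $k$, the number of integer pairs $0<|u|,|v|\le T$ with $kuv$ a square is $O(T^{1+\eps}|k|^{-1/2})$ \cite[Lemma A.1]{ABO}.
\item[(P)] If $a,b$ are nonzero integers of size $H^{O(1)}$, then $X^2-aY^2=b$ has $O(H^\eps)$ integer solutions of size $H^{O(1)}$.
\end{itemize}
The second is the standard consequence of the divisor bound and the unit theorem.

\section{Counting $G_1$-polynomials}\label{sec:G1}

Let $Q(H)$ be the number of $g$ for which $uv$ is a nonzero square.

\begin{theorem}\label{thm:G1}
For $N\ge2$ we have, with a constant $b$,
\[
Q(H)=\kappa_NH^{N-1}\log H+bH^{N-1}+O(H^{N-3/2+\eps}).
\]
\end{theorem}

Put $X=c_0+2c_2+2c_4+\cdots$ and $Y=c_1+c_3+\cdots$, so that $uv=X^2-4Y^2$.

\subsection{The case $N=2$}
Let $P(H)$ count the Pythagorean triangles with hypotenuse at most $H$. It is classical \cite{St} that
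\[
P(H)=\frac{1}{2\pi}H\log H+b_0H+O(H^{1/2+\eps})
\]
for a constant $b_0$. Every triangle has an even leg, and it has two exactly when all its sides are even. Hence the $g$ with $Y\ne0$ number $4P(H)+4P(H/2)+O(H^\eps)$. The value $Y=0$ occurs only in the monic case, where it adds $2H+O(1)$. Since $\kappa_2=3/\pi$, this proves the theorem for $N=2$.

\subsection{Reduction to a sum over a conic}
Let $N\ge3$. We begin as in \cite{OD}. Let $\rho(X,Y)=\rho_0(X)\rho_1(Y)$ be the density of the image of Lebesgue measure on $[-1,1]^N$ under the linear parts of $X$ and $Y$. Both factors are even, compactly supported and piecewise polynomial. Both are Lipschitz, except that for $N=3$ the factor $\rho_1$ is the indicator function of $[-1,1]$.

The number of coefficient vectors with given $(X,Y)$ is $H^{N-2}\rho(X/H,Y/H)+O(H^{N-3})$. In the monic case $n=3$ this may fail for $O(1)$ values of $Y$ near $\pm H$, and these are negligible by (P). In the nonmonic case the vectors with $c_n=0$ are negligible by (S). By (S) again, $Q(H)$ differs negligibly from $H^{N-2}S(H)$, where $S(H)$ is the sum of $\rho(X/H,Y/H)$ over the pairs with $X^2-4Y^2$ a nonzero square.

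Such a pair with $X>0$ equals $k(p^2+q^2,pq)$ for a unique $k\ge1$ and exactly four primitive vectors $(p,q)$, and these have $p\ne\pm q$. Define
\[
\phi(p,q)=\rho(p^2+q^2,pq),\qquad\Sigma_\phi(H)=\sum_{k\ge1}\ \sum_{z\in\ZZ^2\setminus0}\phi\bigl(z\sqrt{k/H}\bigr).
\]
M\"obius inversion gives
\[
S(H)=\frac12\sum_{m\ll\sqrt H}\mu(m)\Sigma_\phi(H/m^2)-2\sum_{k\ge1}\rho(2k/H,k/H).
\]
The last sum is a constant times $H$, plus $O(1)$. The map $(p,q)\mapsto(p^2+q^2,pq)$ is four-to-one with Jacobian $2\sqrt{X^2-4Y^2}$, so $\frac3{\pi^2}\int\phi=\kappa_N$. It therefore suffices to prove that
\begin{equation}\label{eq:Sigma}
\Sigma_\phi(H)=\Bigl(\int\phi\Bigr)H\log H+b_\phi H+O(H^{1/2+\eps}).
\end{equation}

\subsection{Lipschitz weights}
We prove \eqref{eq:Sigma} for every compactly supported, Lipschitz, semialgebraic $\phi$. This settles $N\ge4$.

On lines parallel to the axes, the derivative of $\phi$ has uniformly bounded variation. Hence $\sum_m\phi(m/T,y)=T\int\phi(x,y)\,dx+O(1/T)$ for $T\geq 1$, and likewise in the other variable. Applying both estimates, we find
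\[
\theta(R):=\sum_{z\ne0}\phi(z/\sqrt R)=IR+O(1),\qquad I=\int\phi .
\]
Also $\theta$ vanishes near $0$, and its variation on $(0,R]$ is $O(R)$. Split $\Sigma_\phi(H)=\sum_k\theta(H/k)$ at $k=\sqrt H$. The small $k$ give $IH(\frac12\log H+\gamma)+O(\sqrt H)$. The large $k$ give
\[
H\int_0^{\sqrt H}\theta(R)\frac{dR}{R^2}+O(\sqrt H)=H\bigl(\tfrac12I\log H+\text{const}\bigr)+O(\sqrt H).
\]
Adding the two parts proves \eqref{eq:Sigma}.

\subsection{The case $N=3$}
Put $\rho^\sharp(X,Y)=|Y|\rho_0(X/Y)$ for $0<|Y|\le1$, and $\rho^\sharp=0$ elsewhere. Then $\rho-\rho^\sharp$ is Lipschitz, so we need only prove \eqref{eq:Sigma} for the weight $\phi^\sharp$ made from $\rho^\sharp$. With $\psi(w)=\rho_0(2\cosh w)$, we have
\[
\Sigma_{\phi^\sharp}(H)=4\sum_{\substack{k,p,q\ge1\\kpq\le H}}\frac{kpq}H\,\psi\Bigl(\log\frac pq\Bigr).
\]
The transform $\Psi(z)=\int\psi(w)e^{zw}dw$ is even and entire, and is $O((1+|z|)^{-2})$ in vertical strips. Also $\Psi(0)=\int\phi^\sharp$. For $\Re s>1$,
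\[
Z(s):=\sum_{p,q\ge1}\frac{\psi(\log(p/q))}{(pq)^s}=\frac1{2\pi i}\int_{\Re z=0}\Psi(z)\zeta(s+z)\zeta(s-z)\,dz .
\]
Deform the contour so that $z=1-s$ stays on its left and $z=s-1$ on its right. This continues $Z$ to $\Re s\ge\frac12$, with only a simple pole at $s=1$, of residue $\Psi(0)/2$. For $\frac12\le\Re s<1$ the continuation equals the displayed integral plus $2\Psi(1-s)\zeta(2s-1)$.

The convexity bound gives $\zeta(s)Z(s)\ll|s|^{3/4+\eps}$ for $\frac12\le\Re s\le2$ and $|\Im s|\ge1$. H\"older's inequality and the fourth moment of $\zeta$ give
\[
\int_{-T}^T\bigl|\zeta(\tfrac12+it)\zeta(\tfrac12+it+i\tau)\zeta(\tfrac12+it-i\tau)\bigr|\,dt\ll T^{1+\eps}(1+|\tau|)^{1/2+\eps}.
\]
Hence $\int_{-T}^T|(\zeta Z)(\frac12+it)|\,dt\ll T^{1+\eps}$. Apply Perron's formula truncated at height $H^2$, and move the contour to $\Re s=\frac12$. We obtain
\[
\sum_{kpq\le H}\psi(\log(p/q))=\tfrac12\Psi(0)H\log H+\text{const}\cdot H+O(H^{1/2+\eps}).
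\]
Partial summation gives \eqref{eq:Sigma}, and Theorem \ref{thm:G1} follows. \qed

\section{Counting reducible polynomials}\label{sec:red}

Let $n\ge2$, and let $R(H)$ be the number of reducible $g$ with $uv\Delta\ne0$. For the usual height of $g$, the leading terms of such counts are due to Chela \cite{Ch} and Dubickas \cite{Du}.

\begin{theorem}\label{thm:red}
We have $R(H)=a'H^{N-1}\log H+b'H^{N-1}+O(H^{N-3/2+\eps})$, where $a'=0$ for $n\ge3$. For $n=2$, we have $a'=2$ in the monic case and $a'=A_2-\kappa_3$ in the nonmonic case. Moreover, the reducible $g$ with $uv$ a nonzero square are negligible.
\end{theorem}

\begin{proof}
\emph{The case $n\ge3$.} A factor of degree at most $n-2$ has at most $N-2$ free coefficients. By a dyadic decomposition of the heights, products of such factors number $O(H^{N-2+\eps})$. Every other reducible $g$ is a linear factor times an irreducible one.

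For $r=a/b$ in lowest terms, of height $T=\max(|a|,b)$, put
\[
\sigma(r)=\operatorname{vol}\{h\in\RR[x]:\deg h\le N-2,\ \|(bx-a)h\|\le1\}\asymp T^{1-N}.
\]
Here $r$ runs over $\QQ$ in the nonmonic case and over $\ZZ$ in the monic case. A root of $g$ has $T\ll H$. For such $r$, the number of $g$ with $g(r)=0$ is $\sigma(r)H^{N-1}+O((H/T)^{N-2})$. Summing over $r$ gives
\[
R(H)=H^{N-1}\sum_{r\ne\pm2}\sigma(r)+O(H^{N-2+\eps}),
\]
and the series converges.

\emph{The monic case $n=2$.} We count pairs $\{r,s\}$ of distinct integers other than $\pm2$ with $|rs+2|\le H$ and $|r+s|\le H$. The second inequality removes $O(1)$ pairs. Dirichlet's divisor estimate gives $R(H)=2H\log H+(4\gamma-2)H+O(\sqrt H)$.

\emph{The nonmonic case $n=2$.} Let $D(H)$ count the pairs $(\ell,\ell')$ of nonzero integral binary linear forms with $\|\ell\ell'\|\le H$. For real $\ell\ne0$, let $V(\ell)$ be the area of $\{\ell':\|\ell\ell'\|\le1\}$, and let $\nu(\ell)$ be the number of its nonzero lattice points. Then $V$ is homogeneous of degree $-2$ and Lipschitz on the unit circle; call its integral over that circle $\omega$. Also $\nu(\ell)=V(\ell)+O(1/|\ell|)$, and $\nu(\ell)=0$ for large $\ell$.

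Sum first over $\ell'$ when $|\ell|\le\sqrt H$, and first over $\ell$ otherwise. This gives
\begin{align*}
D(H)&=H^2\sum_{0<|\ell|\le\sqrt H}V(\ell)+H^2\int_{|\ell|>H^{-1/2}}\nu(\ell)\,d\ell+O(H^{3/2})\\
&=\omega H^2\log H+\text{const}\cdot H^2+O(H^{3/2}).
\end{align*}
A reducible form with $\Delta\ne0$ arises from four pairs with $\ell$ primitive, and only $O(H\log H)$ forms have $\Delta=0$. The forms vanishing at $2$, $-2$ or $\infty$ number $\text{const}\cdot H^2+O(H)$. M\"obius inversion now gives the asymptotic with $a'=\omega/(4\zeta(2))$. The map $(\ell,\ell')\mapsto(\ell\ell',\log|\ell|)$ is four-to-one with Jacobian $\sqrt\Delta$. So $\omega=4\int_{[-1,1]^3}\Delta_+^{-1/2}$, as required.

\emph{The overlap.} We may assume that $g=(bx-a)h$, where $a/b\ne\pm2$ has height $T$, and $T\ll\sqrt H$ if $n=2$. Then $h(2)h(-2)$ lies in a fixed square class. For $N\ge3$, (S) leaves $O((H/T)^{N-2+\eps})$ choices of $h$. For $N=2$, (P) leaves $O(H^\eps)$. In each case the sum over $a/b$ is $O(H^{N-3/2+\eps})$.
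\end{proof}

\section{Counting $G_2$-polynomials and primitive groups}\label{sec:G2}

\begin{theorem}\label{thm:G2}
The number of special $g$ is $O(H^{N-3/2}\log H)$. If $N=2$, it is $O(H^{1/2})$.
\end{theorem}

We regard $g$ as a point of $\Aff^N$, and also of the space $\PP^n$ of binary forms. By Jordan's theorem, a proper primitive subgroup of $S_n$ contains no transposition.

\subsection{Special polynomials on a hypersurface}

\begin{lemma}\label{lem:hyperplane}
Let $\Lambda\subset\PP^n$ be a hyperplane not of the form $\{g(r)=0\}$ with $r\in\PP^1$. Then every component of $\Lambda\cap\{\Delta=0\}$ contains a smooth point of $\{\Delta=0\}$ at which $\Lambda$ is transverse. In particular $\Delta|_\Lambda$ is squarefree.
\end{lemma}

\begin{proof}
A smooth point is a form with one double root $r$ and no other multiple root. Its tangent hyperplane is $\{g(r)=0\}$, so $\Lambda$ is transverse there. A component of the intersection lying in the singular locus would, by dimension, be a component of that locus. Such components are $\mathrm{SL}_2$-stable, so they span $\PP^n$ and cannot lie in $\Lambda$.
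\end{proof}

\begin{lemma}\label{lem:hypersurface}
The special $g$ on any fixed hypersurface in $\Aff^N$ satisfy the bounds of Theorem \ref{thm:G2}.
\end{lemma}

\begin{proof}
A thin subset of $\ZZ^{N-1}$ has $O(H^{N-3/2}\log H)$ points of size $O(H)$, and $O(H^{1/2})$ if $N=2$ \cite[\S\S9.7, 13.1]{Se}. We may assume that the hypersurface is geometrically irreducible and defined over $\QQ$, since a component not defined over $\QQ$ carries only $O(H^{N-2})$ points. If it is not linear, a general integral linear projection to $\Aff^{N-1}$ is finite of degree at least $2$. It sends the integer points to a thin set, and we are done.

Now consider a hyperplane. By Hilbert's irreducibility theorem, its special points form a thin set provided that two things hold over its function field: the Galois group of $g$ contains a transposition, and $uv\Delta$ is not a square. Both are clear if the hyperplane maps birationally to $\PP^n$.

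Otherwise it maps dominantly to a rational hyperplane $\Lambda\subset\PP^n$. If $\Lambda=\{g(r)=0\}$, then $r\in\PP^1(\QQ)$ and $\Lambda$ contains no special $g$. If not, Lemma \ref{lem:hyperplane} applies, and inertia at a transverse point is a transposition. If $uv\Delta$ were a square on $\Lambda$, the squarefree form $\Delta|_\Lambda$ of degree $2n-2$ would divide $uv$. Then $n=2$, and $\Lambda$ consists of the forms $s(x-2)^2+t(x+2)^2$. But on that line $uv\Delta=-(128st)^2$, which is not a square.
\end{proof}

\subsection{Slices of general type}
For $n\le4$ the only proper primitive groups are $A_3$ and $A_4$. So every special $g$ lifts to a rational point on one of the following finitely many finite, geometrically irreducible covers $\pi:\Y\to\Aff^N$. To each we attach a pair $(m,d)$.
\begin{enumerate}
\item[(I)] The double cover $y^2=F$, where $F=uv\Delta$ and $n\ge2$, or $F=\Delta$ and $n\in\{3,4\}$. Here $(m,d)=(6,4)$.
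\item[(II)] For $n\ge5$ and $M<S_n$ proper and primitive, the normalization of $\Aff^N$ in the subfield of the splitting field of the generic $g$ fixed by $M$. Here $(m,d)=(2,1)$.
\end{enumerate}

\begin{lemma}\label{lem:gt}
For $\Theta$ in a dense Zariski open subset of the polynomial maps $\Aff^m\to\Aff^N$ of degree at most $d$, the pullback $\Theta^*\Y$ is irreducible and of general type.
\end{lemma}

\begin{proof}
Let $q:(\PP^1)^n\to\PP^n$ send $n$ points to the form vanishing at them. It is simply ramified along the diagonals, so
\begin{equation}\label{eq:crepant}
K_{(\PP^1)^n}=q^*\bigl(K_{\PP^n}+\tfrac12\{\Delta=0\}\bigr).
\end{equation}

\emph{Type \textup{(II)}.} A permutation with $j$ cycles has age $(n-j)/2$, which is at least $1$ for every nonidentity element of $M$. By the Reid--Tai criterion, $(\PP^1)^n/M$ has canonical singularities. By \eqref{eq:crepant}, its canonical class is $\QQ$-linearly equivalent to the pullback of $\mathcal O(-2)$. The variety $\Theta^*\Y$ is open in the preimage of a general plane of $\PP^n$. By Bertini and adjunction, this preimage is irreducible with canonical singularities, and its canonical class is the pullback of $\mathcal O(n-4)$. This is ample.

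\emph{Type \textup{(I)}.} Regard $F$ as a form on $\Aff^{n+1}$ of degree $2e$, so that $2\le e\le n$. For $0\le\lambda<1$ put
\[
D_\lambda=\tfrac12\{F=0\}+\lambda\{c_n=0\}.
\]
We use that the klt property is preserved in both directions by finite crepant maps \cite[Proposition 5.20]{KM}.

Under $q$, the hyperplanes $u=0$, $v=0$ and $c_n=0$ pull back to the coordinate fibres over $2$, $-2$ and $\infty$. Together these form a reduced simple normal crossings divisor. So \eqref{eq:crepant} shows that $(\PP^n,D_\lambda)$ is klt.

Next blow up the origin of $\Aff^{n+1}$. The result is a line bundle over $\PP^n$. Its crepant boundary is the pullback of $D_\lambda$ from $\PP^n$, plus the zero section with coefficient $e+\lambda-n<1$. Hence $(\Aff^{n+1},D_\lambda)$ is klt.

In the nonmonic case, take $\lambda=0$ and let $W$ be the hypersurface $y^2=F(c_0,\dots,c_n)$. In the monic case, take $\lambda=3/4$ and let $W$ be $y^2=F(c_0,\dots,c_{n-1},x_0^4)$. In both cases $W$ is a normal, finite, crepant cover of $(\Aff^{n+1},D_\lambda)$. So $W$ is klt, and being Gorenstein it is canonical.

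Homogenize $\Theta$ to quartic forms in $(x_0,w)\in\Aff^7\setminus0$. Consider the evaluation map sending $(\Theta,x_0,w)$ to $\Theta(x_0,w)$, or in the monic case to $(\Theta(x_0,w),x_0)$. It is smooth, because varying $\Theta$ moves $\Theta(x_0,w)$ in every direction. The pullback of $W$ is therefore canonical. By generic smoothness on a resolution, so is its fibre over a general $\Theta$.

That fibre is a $\mathbb G_m$-torsor over a double cover of $\PP^6$ branched in degree $8e$, and this double cover contains $\Theta^*\Y$ as an open subset. The double cover is connected and canonical, hence irreducible. Its canonical class is the pullback of $\mathcal O(4e-7)$, which is ample because $e\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:G2}}

\begin{prop}[Ben-Porath {\cite[Proposition 3.6]{BP}}]\label{prop:BP}
Let $V$ be a geometrically irreducible affine variety over $\QQ$ with a finite morphism to $\Aff^s$. Let $1\le k<\dim V$, and let $\psi:V\to\Aff^k$ be dominant and given by integral linear forms in the coordinates of $\Aff^s$. Suppose that the geometric generic fibre of $\psi$ is irreducible and of general type. Then there is a proper closed subset $E\subset V$ such that $\psi^{-1}(b)$ has $O(1)$ rational points outside $E$, uniformly for $b\in\ZZ^k$.
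\end{prop}

Fix a cover $\Y$, and a map $\Phi$ with integer coefficients in the open set of Lemma \ref{lem:gt}. Take $V=\Y\times\Aff^m$, with the finite morphism $(y,w)\mapsto(\pi(y)-\Phi(w),w)$, and let $\psi(y,w)=\pi(y)-\Phi(w)$. The fibre over $b$ is $(b+\Phi)^*\Y$, and $b+\Phi$ lies in the open set for generic $b$. So Proposition \ref{prop:BP} applies.

Choose a nonzero polynomial $P(c,w)$ vanishing on $(\pi\times\mathrm{id})(E)$, and let $P_0(c)$ be a nonzero coefficient of it as a polynomial in $w$. Lemma \ref{lem:hypersurface} bounds the special $g$ with $P_0(c)=0$.

Suppose that $P_0(c)\ne0$ and that $c$ lifts to $y\in\Y(\QQ)$. There are $\gg H^{m/d}$ vectors $w\in\ZZ^m$ with $|w|\le H^{1/d}$ and $P(c,w)\ne0$. Each gives a rational point $(y,w)\notin E$ above an integer vector $b$ of size $O(H)$. There are only $O(H^N)$ such points altogether. So the number of these $c$ is $O(H^{N-m/d})=O(H^{N-3/2})$. \qed

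\section{Counting $G_3$-polynomials}\label{sec:G3}

\begin{theorem}\label{thm:G3}
Class \textup{(e)} is negligible.
\end{theorem}

\begin{proof}
By \cite[Theorem 6.1]{ABO}, the nonmonic count is $O(H^{(n+1)/2+\eps})$. This suffices except in the monic case $n=3$.

In that case $f=hh^*$, where $h=x^3+\theta x^2+\theta'x+\eta$ and $h^*=\eta^{-1}x^3h(1/x)$ have algebraic integer coefficients. The two factors are either rational or conjugate over a quadratic field $L$. Their Mahler measures satisfy $M(h)M(h^*)\ll H$ and $M(h)=|\eta|M(h^*)$. In the rational case $\eta=\pm1$ and $\theta,\theta'\ll\sqrt H$, which gives $O(H)$ polynomials.

In the quadratic case, $\eta\bar\eta=1$ and $\theta'=\eta\bar\theta$, and
\[
|\theta|\ll(H|\eta|)^{1/2},\qquad|\bar\theta|\ll(H/|\eta|)^{1/2},\qquad|\eta|^{\pm1}\ll H .
\]
If $\eta=\pm1$, then $\theta$ has trace $O(\sqrt H)$ and norm $O(H)$, which gives $O(H^{3/2})$ choices.

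Otherwise $\eta$ generates $L$. Its trace is $O(H)$, so there are $O(H)$ choices of $\eta$, and $O(\log H)$ of them lie in any one field. Rescale the two embeddings of $\mathcal O_L$ by $|\eta|^{\mp1/2}$. The resulting lattice has covolume $\asymp|d_L|^{1/2}$, where $d_L$ is the discriminant of $L$. Its nonzero vectors have length $\gg1$, since their norms are nonzero integers. So there are $O(H|d_L|^{-1/2}+H^{1/2})$ choices of $\theta$. Only $O(H)$ fields occur, so the sum over $\eta$ is $O(H^{3/2}\log H)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:monic}--\ref{thm:C4}]
Classes (c), (d) and (e) are negligible. By Theorem \ref{thm:red}, so are the reducible $g$ counted by $Q(H)$, and these include the $g$ with $\Delta=0$. The required count is therefore $Q(H)+R(H)+O(H^{N-3/2+\eps})$, where $R=0$ for $n=1$. Now apply Theorems \ref{thm:G1} and \ref{thm:red}.

The upper bound in Theorem \ref{thm:C4} is the case $N=2$ of Theorem \ref{thm:G2}. The lower bound comes from the family $a=4$, $b=-10-t^2$ with $t\ge4$, found in \cite[Remark 1.6]{ABO}.
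\end{proof}

\appendix
\section{A power saving by classical methods}

Proposition \ref{prop:BP} was used only to count the special $g$, and Lemma \ref{lem:hypersurface} does not depend on it. Chow and Dietmann \cite{CD} prove $I_3(H)\ll H^{3/2+\eps}$ and $I_4(H)\ll H^{2.91}$. So Theorem \ref{thm:classical} follows from a bound $O(H^{N-1-\delta})$ for each of two sets:
\begin{itemize}
\item the irreducible $g$ of degree $n\geq 2$ with $uv\Delta$ a square;
\item in the nonmonic case, the $g$ with a proper primitive group.
\end{itemize}
For the first set, write $uv=kz^2$ and $\Delta=ky^2$ with $k$ squarefree and $y,z\ge1$. We restrict to a dyadic range $|k|\asymp K$.

\subsection{The group $G_2$ for $n=2$}
The nonmonic count is $O(H^{3/2+\eps})$ by \cite[\S A.2]{ABO}. For monic $g=x^2+ax+b$ we prove the bound $O(H^{10/11+\eps})$. We have $k\ne1$ and
\begin{equation}\label{eq:quartic}
16ky^2=(u+v-16)^2-4uv=(v-u-16)^2-64u .
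\end{equation}
Hence $u+v-16=kw$ for an integer $w$ with $kw^2=4z^2+16y^2$. In particular $k>0$ and $w\ne0$. Write $u=dk_1r^2$ and $v=dk_2s^2$, where $|d|=\gcd(u,v)\asymp D$ and $k=k_1k_2$. By symmetry assume $k_1\le k_2$. We count in three ways, omitting factors $H^\eps$.

\begin{enumerate}
\item There are $O((HD)^{1/2}K^{1/4})$ values of $u$. If $u\ne16$, the relations $k_1\mid u$ and $k_2\mid u-16$ leave $O(H^\eps)$ values of $k$. Then \eqref{eq:quartic} and (P) leave $O(H^\eps)$ values of $v$. If $u=16$, then $v-64$ is a square, which gives $O(H^{1/2})$ cases.

\item There are $O(HK^{1/2}/D)$ values of $(U,V)=(k_1r^2,k_2s^2)$, and $U\ne V$. By \eqref{eq:quartic},
\[
\bigl(d(U-V)^2-16(U+V)\bigr)^2-16k(U-V)^2y^2=1024UV .
\]
So (P) leaves $O(H^\eps)$ values of $d$.

\item There are $O(H^2K^{-3/2})$ values of $(w,y)$. From $4a=u-v$ we get $a^2=16+k(2w+y^2)$, and hence
\[
(aw)^2-4(2w+y^2)z^2=16(w+y^2)^2 .
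\]
Unless $w\in\{-y^2,-y^2/2\}$, (P) leaves $O(H^\eps)$ pairs $(a,z)$, and each determines $g$. In the two exceptional cases $ky^2\ll H$, and $ky^2-16$ or $ky^2-64$ is a square. This gives $O(H^{1/2})$ cases.
\end{enumerate}
The first two bounds combine to give $(H^2K)^{1/3}$. Use this for $K\le H^{8/11}$, and the third bound for larger $K$.

\subsection{The group $G_2$ for $n\ge3$}
Put $\alpha=1/60$. We prove the bound $O(H^{N-1-\alpha+\eps})$.

\subsubsection*{Case I: $K\le H^{2-2\alpha}$}
Fix a monic separable $w\in\ZZ[x]$ of degree $n-1$ that is divisible by $x^2-4$. Both $u$ and $v$ are constant on the lines $g+tw$. By (S), only $O(H^{N-2+\eps}K^{1/2})$ of these lines matter.

The polynomial $\Delta(g+tw)$ in $t$ has the fixed leading coefficient $\disc w\ne0$. So the condition $k\mid\Delta$ leaves $O(H^\eps(1+H/K))$ points on each line. This suffices for $K\ge H^{1/2}$.

For smaller $K$, we use Lemma \ref{lem:hypersurface} to discard the lines on which this polynomial has a repeated root. They lie on a fixed hypersurface, because $\Delta$ is irreducible. On every other line, Weil's bound and the large sieve leave $O(H^{1/2+\eps})$ points with $k\Delta$ a square. The total is $O(H^{N-5/4+\eps})$.

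\medskip
From now on $K>H^{2-2\alpha}$, so $z\ll H^\alpha$. Put $e=\gcd(u,c_ng'(2))$.

\subsubsection*{Case II: $e>H^{3\alpha}$}
The quantities $u$, $c_n$ and $g'(2)$ are constant on lines of direction $(x-2)^2$. Summing over $e$ shows that $O(H^{N-1-3\alpha+\eps})$ such lines occur. The polynomial $g_*=16g-v(x-2)^2$ is also constant on each line, and by Lemma \ref{lem:hypersurface} we may assume $\disc g_*\ne0$. Now $\gcd(v,k)$ divides $\disc g_*$, and $v/\gcd(v,k)$ divides $z^2$. So each line carries $O(H^{2\alpha+\eps})$ points, which suffices.

\subsubsection*{Case III: $e\le H^{3\alpha}$}
Write $g=u+(x-2)g_1$, so that $\Delta\equiv g'(2)^2\disc g_1\pmod u$. Let $q$ be the largest divisor of $\gcd(u,k)$ coprime to $n!\,c_ng'(2)$. Then $q$ is squarefree, $q\gg H^{1-5\alpha}$, and $q\mid\disc g_1$. Write $g_1=g_0+sx+t$ with $x^2\mid g_0$. Fix $u$, $g_0$ and $q$, which can be done in $O(H^{N-2+\eps})$ ways.

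For $p\mid q$, the curve $\disc g_1=0$ in the $(s,t)$-plane over $\mathbb F_p$ is parametrized by the double root:
\[
r\longmapsto\bigl(-g_0'(r),\ rg_0'(r)-g_0(r)\bigr).
\]
This is a bijection up to $O(1)$ points, since $dt/ds=-r$. The two coordinates have degrees $n-2$ and $n-1$. By Weil's bound, every nontrivial additive character sum over the curve is $O(\sqrt p)$.

Now weight the pairs $(s,t)$ by a smooth majorant of the box, and let $m$ be coprime to $q$. By Poisson summation, the pairs with $q\mid\disc g_1$ in any one class modulo $m$ have total weight
\[
\mathcal X/m^2+O(H^{1/2+\eps}).
\]
Here $\mathcal X\ll H^{2+\eps}/q$ is independent of $m$ and of the class.

We apply the square sieve \cite{HB} to $F=uv\Delta$, with the primes $\ell\in[L,2L]$ not dividing $uc_n$, where $L=H^{1/10}$. On the line $v=0$ modulo $\ell$, we have $g=(x+2)(g_2+\tau(x-2))$ with $g_2(2)\ne0$. This is separable for generic $\tau$, so $v$ divides $F$ exactly once modulo $\ell$. The Lang--Weil estimate then gives $\sum_{s,t\bmod\ell}(F/\ell)\ll\ell^{3/2}$.

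If $F$ is a nonzero square, then $\sum_\ell(F/\ell)\gg L/\log L$. Summing the square of this quantity over our weighted pairs shows that the number of pairs with $F$ a nonzero square is
\[
\ll H^\eps\bigl(\mathcal X/L+L^4H^{1/2}\bigr)\ll H^{9/10+5\alpha+\eps}=H^{1-\alpha+\eps}.
\]
This completes the treatment of $G_2$.

\subsection{Primitive groups in the nonmonic case}
We may assume that $g$ has content $1$.

For $n=3$, write $g=ax^3+bx^2+cx+d$ and $\Delta=y^2$. After a dyadic decomposition and a bounded unimodular substitution, $|a|\asymp H$. With $P=b^2-3ac$ and $U=2b^3-9abc+27a^2d$, we have $4P^3=U^2+27(ay)^2$. Each of the $O(H^2)$ values of $P>0$ allows $O(H^\eps)$ pairs $(U,a)$. The congruence $b^2\equiv P\pmod a$ allows $O(H^{1/2+\eps})$ values of $b$, and then $g$ is determined. The total is $O(H^{5/2+\eps})$.

Now let $n\ge4$. Let $D$ be the absolute discriminant of the field defined by $g$, and let $C$ be the product of the primes $p>2n$ dividing $D$. There are no transpositions in $G_g$, so $v_p(D)\ge2$ for $p\mid C$. The \emph{index} of $g$ modulo $p$, which is $n$ minus its number of distinct roots in $\PP^1(\overline{\mathbb F}_p)$, is at least $v_p(D)$ \cite[Lemma 5.3]{ABO}. Fix a small $\eta>0$. The three cases below are Bhargava's \cite{Bh}, and only the last needs a new argument.

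\subsubsection*{Case I: $D>H^{2+\eta}$ and $C\le H^{1+1/n}$}
By \cite[Proposition 26]{Bh}, the forms of index at least $j$ modulo $p$ have a majorant whose normalized Fourier transform is $O(p^{-j})$ at $0$ and $O(p^{-j-1})$ elsewhere. Put $D'=\prod_{p\mid C}p^{v_p(D)}\asymp D$. Poisson summation bounds the number of $g$ with given $D'$ by $O(H^\eps(H^{n+1}+C^n)/D')$. Since $D'$ is squarefull, the total is $O(H^{n-\eta/2+\eps})$.

\subsubsection*{Case II: $D\le H^{2+\eta}$}
The number of relevant fields of discriminant at most $T$ is $O(T^{0.78})$ for $n=4$ \cite{BST}, $O(T)$ for $n=5$ \cite{Bh5}, and $O(T^{(n+2)/4-\delta})$ with some $\delta>0$ for $n\ge6$ \cite{AGH}. For small $\eta$ this gives $O(H^{n-2-\delta'})$ fields, with $\delta'>0$.

Fix a field and the leading and constant coefficients of $g$. If $\beta$ is a root, then $c_n\beta$ is an algebraic integer of prescribed nonzero norm, with conjugates $O(H)$. As in \cite[Lemma A.2]{ABO}, there are $O(H^\eps)$ of these. The total is $O(H^{n-\delta'+\eps})$.

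\subsubsection*{Case III: $C>H^{1+1/n}$}
Bhargava covers the box by $H^n$ parallel lines. We cover the relevant $g$ by fewer lines, in varying directions. Let $Z\subset\PP^n$ be the locus of index at least $2$. Its components have codimension $2$ and, being $\mathrm{SL}_2$-stable, lie in no hyperplane. We use three facts.
\begin{enumerate}
\item[(i)] On a rational line of height $H^{O(1)}$ that misses $Z$, the number $C$ takes $O(H^\eps)$ values. Indeed, it divides the nonzero resultant of two suitable equations of $Z$ restricted to the line.

\item[(ii)] Given a basis of a saturated sublattice of $\ZZ^{n+1}$ of rank at least $n$, some combination $w$ with coefficients $O(H^\eps)$ has $\Delta(w)$ coprime to $C$. We may also make it avoid a given proper subvariety of bounded degree. Indeed, $\Delta$ vanishes on no hyperplane modulo $p$. Choose the coefficients one at a time. Each must avoid $O(1)$ integers and at most $2n-2$ classes modulo each $p\mid C$, which Legendre's sieve allows.

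\item[(iii)] There are $O(T^{n+1})$ saturated rank $2$ sublattices of $\ZZ^{n+1}$ of determinant at most $T$ \cite{Sch0}.
\end{enumerate}
Put $\Xi=H^{1/(n+3/4)}$.

Suppose first that $g$ is orthogonal to no nonzero integer vector of length at most $\Xi$. By transference, the projection of $\ZZ^{n+1}$ to $g^\perp$ has a basis of vectors of length $O(1/\Xi)$. Lift this basis, adjoin $g$, and apply (ii), avoiding the cone over $Z$ with vertex $g$. This places $g$ in a saturated rank $2$ lattice $\Gamma$ of determinant $O(T)$, where $T=H^{1+\eps}/\Xi$. The corresponding line misses $Z$, and $\Delta$ does not vanish identically on $\Gamma$ modulo any $p\mid C$.

Given $\Gamma$ and $C$, the vector $g$ thus lies in one of $O(H^\eps)$ sublattices of index $C$. Each contains $O(1+H^2/(C\det\Gamma))$ vectors of content $1$ and size $O(H)$. By (i) and (iii), the total is
\[
\ll H^\eps\bigl(T^{n+1}+H^{1-1/n}T^n\bigr)\ll H^{n-1/(4n+3)+\eps}.
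\]

Otherwise $g$ lies in $\Lambda=\xi^\perp\cap\ZZ^{n+1}$ for some primitive $\xi$ with $|\xi|\le\Xi$. This lattice has determinant $|\xi|$. Let $\lambda\ll|\xi|$ be its largest successive minimum, and put $J=H^{n-1+\eps}\lambda/|\xi|$. Apply (ii) to a reduced basis, and fix one of the $O(H^\eps)$ possible vectors $w$.

The points of $\Lambda$ in the box lie on $O(J)$ affine lines parallel to $w$. If the projective line through $g$ and $w$ misses $Z$, the affine line carries $O(H^\eps)$ of our points, by (i) and because $C>H$. The remaining $g$ lie on the cone over $Z\cap\PP(\Lambda)$ with vertex $w$. This is a proper subvariety of bounded degree, so it contains $O(J)$ points of the box.

It remains to sum $\lambda/|\xi|$. By transference, $\xi$ lies in a saturated rank $2$ lattice of determinant $O(|\xi|/\lambda)$. By (iii), only $O(\Xi^{(n+1)/3+2})$ vectors $\xi$ have $\lambda/|\xi|>\Xi^{-1/3}$. Hence $\sum_\xi\lambda/|\xi|\ll\Xi^{n+2/3}$, and the total is $O(H^{n-1/(12n+9)+\eps})$. This proves Theorem \ref{thm:classical}. \qed

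\begin{thebibliography}{99}

\bibitem{ABO} T. C. Anderson, A. Bertelli and E. M. O'Dorney, \emph{Galois groups of reciprocal polynomials and the van der Waerden--Bhargava theorem}, arXiv:2406.18970 (revised version, with Appendix A).

\bibitem{AGH} T. C. Anderson, A. Gafni, K. Hughes, R. J. Lemke Oliver, D. Lowry-Duda, F. Thorne, J. Wang and R. Zhang, \emph{Improved bounds on number fields of small degree}, Discrete Anal. 2024:19.

\bibitem{AO} T. C. Anderson and E. M. O'Dorney, \emph{Galois groups of reciprocal polynomials II: Twisted reciprocal polynomials}, arXiv:2603.15875.

\bibitem{BBM} L. Bary-Soroker, O. Ben-Porath and V. Matei, \emph{Probabilistic Galois theory: the square discriminant case}, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{BP} O. Ben-Porath, \emph{Enumerative Galois theory via uniform Bombieri--Lang}, arXiv:2612.46628.

\bibitem{Bh5} M. Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. 172 (2010).

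\bibitem{Bh} M. Bhargava, \emph{Galois groups of random integer polynomials and van der Waerden's Conjecture}, Ann. of Math. 201 (2025), 339--377.

\bibitem{BST} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman and Y. Zhao, \emph{Bounds on $2$-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. 33 (2020).

\bibitem{Ch} R. Chela, \emph{Reducible polynomials}, J. London Math. Soc. 38 (1963).

\bibitem{CD} S. Chow and R. Dietmann, \emph{Enumerative Galois theory for cubics and quartics}, Adv. Math. 372 (2020).

\bibitem{DDS} S. Davis, W. Duke and X. Sun, \emph{Probabilistic Galois theory of reciprocal polynomials}, Exposition. Math. 16 (1998).

\bibitem{Du} A. Dubickas, \emph{On the number of reducible polynomials of bounded naive height}, Manuscripta Math. 144 (2014).

\bibitem{HB} D. R. Heath-Brown, \emph{The square sieve and consecutive square-free numbers}, Math. Ann. 266 (1984).

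\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{OD} E. M. O'Dorney, \emph{Galois groups of twisted reciprocal polynomials: a uniform asymptotic}, arXiv:2609.31613.

\bibitem{Sch0} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. 35 (1968).

\bibitem{Sch} W. M. Schmidt, \emph{Northcott's theorem on heights}, I, Monatsh. Math. 115 (1993); II, Acta Arith. 70 (1995).

\bibitem{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{St} M. I. Stronina, \emph{Integral points on circular cones}, Izv. Vyssh. Uchebn. Zaved. Mat. 1969, no. 8.

\end{thebibliography}
\end{document}
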